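\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Keleti's perimeter-to-area problem\\ for all regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Keleti, Kiss and Vidny\'anszky showed for $n=3,4$ that a union of congruent regular $n$-gons can have a larger perimeter-to-area ratio than one of them. We prove this for every $n$, using $\lfloor n/2\rfloor+2$ polygons. This number is the least possible for triangles, for squares and for all large $n$. The optimal factor by which the ratio can grow is $1+(\Lambda+o(1))n^{-3}$, where $\Lambda\in(6.08,6.55)$ is given by an isoperimetric problem. We also prove both conjectures of Kiss and Vidny\'anszky and construct unions of unit squares with ratio above $4.375$.
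\end{abstract}

\section{Introduction}
By a theorem of Keleti \cite{keleti}, the finite unions of congruent copies of a convex body have bounded perimeter-to-area ratio. For discs the best bound is the ratio of one disc, while for general convex sets a union may do better than one copy (Gyenes \cite{thesis,gyenes}). Regular polygons lead to the following problem.

\begin{question}[Keleti]
Is the perimeter-to-area ratio of a finite union of congruent regular $n$-gons always at most that of one of them?
\end{question}

For unit squares Gyenes obtained the upper bound $5.551$, and the bound $4$ for two squares, for concentric squares and for parallel squares. Humke, Marcott, Mellem and Stiegler \cite{bounded,diff} studied the properties of a possible counterexample.

Kiss and Vidny\'anszky \cite{KV} proved that the answer is negative for $n=3$ and $n=4$, by slightly shifting four concentric triangles and five concentric squares. Without proof they also gave examples of three triangles and four squares, and by computer they reached the ratio $4.34$ for unit squares. They conjectured that their construction works with $n+1$ polygons for every $n$, and more precisely that it works with $k>1$ polygons exactly when $k\equiv1 \pmod n$. They also asked whether three squares can form a counterexample, whether the least number of $n$-gons is $n$, and what the optimal ratio is, with or without a bound on the number of polygons.

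We prove the following.
\begin{itemize}
\item For every $n\ge3$ there is a counterexample of $\lfloor n/2\rfloor+2$ polygons, and both conjectures of \cite{KV} are true (Theorem \ref{t:few}).
\item The ratio can be multiplied by any factor less than $(1-n\sin^4\frac{\pi}{2n})^{-1}$. For unit squares this gives ratios approaching $8/(2\sqrt2-1)=4.3753\ldots$ (Theorem \ref{t:large}).
\item There is no counterexample of fewer than $\lfloor n/2\rfloor+2$ polygons if $n=3$, $n=4$ or $n$ is large (Theorems \ref{t:three} and \ref{t:least}).
\item As $n\to\infty$, the optimal factor for $(\tau+o(1))n$ polygons, or for arbitrarily many, is determined up to $o(n^{-3})$ (Theorem \ref{t:asymp}). For $\frac12\le\tau\le4$ it is $1+\frac{\pi^4}{16}(1-\frac1{2\tau})n^{-3}+o(n^{-3})$.
\end{itemize}
Our examples develop the shifting construction of \cite{KV}. We do not determine the optimal ratio for any fixed $n$, and we do not compute how large $n$ must be in Theorem \ref{t:least}.

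\section{Results}
Area and perimeter are written $a(\cdot)$ and $p(\cdot)$. We identify the plane with $\C$ and put $e(\theta)=e^{i\theta}$, $\ip zw=\operatorname{Re}\bar zw$ and $z\times w=\operatorname{Im}\bar zw$. Let $\alpha=\pi/n$. Except in Section \ref{s:three}, our $n$-gons have circumradius $1$ and inradius $r=\cos\alpha$. One of them has ratio $2/r$, so we define
\[
\kappa(U)=\frac{r\,p(U)}{2a(U)},\qquad D(U)=2a(U)-r\,p(U).
\]
A union $U$ is a counterexample if $\kappa(U)>1$, that is, if $D(U)<0$. Let $\kappa(n,k)$ be the supremum of $\kappa(U)$ over finite unions of at most $k$ of the $n$-gons, where $k=\infty$ is allowed.

Under motions of the polygons the area of the union is continuous and its perimeter is lower semicontinuous. So when proving upper bounds we may and do assume that no two polygons have parallel sides. Then $a$, $p$ and $D$ satisfy inclusion--exclusion. If $X$ is formed from the polygons by unions and intersections, $\nu$ is its outer normal, and $c(x)$ is the centre of the polygon on whose side $x\in\partial X$ lies, then $\ip{x-c(x)}\nu=r$. Hence for any point $c^*$
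\begin{equation}\label{e:div}
D(X)=\int_{\partial X}\ip{c(x)-c^*}{\nu}\,ds .
\end{equation}

\begin{definition}
A \emph{setup} consists of $k\ge2$ of the $n$-gons, no two of which are translates. List the directions from their centres to their vertices as an increasing sequence $(\theta_j)_{j\in\Z}$, so that $\theta_{j+k}=\theta_j+2\alpha$. Let $P_j=P_{j+k}$ be the polygon belonging to $\theta_j$, with centre $c_j$ and vertex $v_j=c_j+e(\theta_j)$. Put $\delta_j=\theta_{j+1}-\theta_j$ and $\gamma_j=2\alpha-\delta_j$. For a $k$-periodic sequence of points $o=(o_j)$ let
\[
Q(o)=\sum_{j=1}^k\Big(o_j\times o_{j+1}+\tfrac12|o_{j+1}-o_j|^2\cot\gamma_j\Big).
\]
\end{definition}

\begin{definition}
For $0\le\sigma\le2\alpha$ let
\[
g(\sigma)=\cos(\alpha-\sigma)-\cos\alpha=2\sin\tfrac\sigma2\,\sin(\alpha-\tfrac\sigma2)=g(2\alpha-\sigma).
\]
A setup is \emph{tight} if $|c_j-c_l|<g(\theta_j-\theta_l)$ whenever $0<j-l<k$.
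\end{definition}

One calculation underlies both the examples and the upper bounds. The symbol $\E$ denotes the average over the $n$ substitutions $\theta\mapsto\theta+2\alpha m$, $j\mapsto j+km$, $0\le m<n$. As $n\ge3$, we have $\E e(\theta)=0$ and $\E\ip d{e(\theta)}e(\theta)=d/2$ for every vector $d$. Suppose we are given a $kn$-periodic sequence of points
\begin{equation}\label{e:points}
x_j=o_j+(1+\lambda_j)e(\theta_j),\qquad o_{j+k}=o_j,\quad \lambda_j\in\R,\quad \E\lambda_je(\theta_j)=0 .
\end{equation}
When $j$ is fixed we abbreviate
\begin{gather*}
\delta=\delta_j,\quad \beta=\gamma_j/2,\quad t=\tan\beta,\quad \mu=(\theta_j+\theta_{j+1})/2,\quad d=o_{j+1}-o_j,\\
\lambda^\pm=(\lambda_{j+1}\pm\lambda_j)/2,\qquad x_{j+1}-x_j=(Y+iX)e(\mu),\\
T=x_j\times x_{j+1}-\tfrac t2X^2-rX/\cos\beta .
\end{gather*}
If $|Y|\le tX$, the \emph{notch} from $x_j$ to $x_{j+1}$ is the path of two segments with directions $ie(\mu+\beta)$ and $ie(\mu-\beta)$, in this order. It has length $X/\cos\beta$, and with its chord it bounds a triangle of area $\frac14(tX^2-Y^2/t)$. Its contribution to $D=\oint(z\times dz-r|dz|)$ is therefore $T+Y^2/(2t)$.

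\begin{lemma}\label{l:avg}
We have $\E\big(Y\ip d{e(\mu)}\big)=|d|^2/2$ and
\[
\E T+\frac{|d|^2}{4t}=o_j\times o_{j+1}+\frac{|d|^2}2\cot\gamma_j
+\frac{2r\sin\frac\delta2}{\cos\beta}\,\E\big(\lambda^++(\lambda^+)^2\big)-\sin\delta\;\E(\lambda^-)^2 .
\]
\end{lemma}
\begin{proof}
By definition
\[
X=2(1+\lambda^+)\sin\tfrac\delta2+\ip d{ie(\mu)},\qquad Y=2\lambda^-\cos\tfrac\delta2+\ip d{e(\mu)} .
\]
The mixed terms average to zero by \eqref{e:points}. This gives the first claim, and also
\begin{gather*}
\E X=2\sin\tfrac\delta2\;\E(1+\lambda^+),\qquad
\E X^2=4\sin^2\tfrac\delta2\;\E(1+\lambda^+)^2+\tfrac12|d|^2,\\
\E(x_j\times x_{j+1})=o_j\times o_{j+1}+\sin\delta\;\E\big((1+\lambda^+)^2-(\lambda^-)^2\big).
\end{gather*}
Now use $\cos\frac\delta2-t\sin\frac\delta2=r/\cos\beta$ and $1/t-t=2\cot\gamma_j$.
\end{proof}

Let $H_j\supset P_j$ be the closed half-plane bounded by the line $v_jv_{j+k}$. Its outer normal is $e(\theta_j+\alpha)$. Let $w_j$ be the common point of $\partial H_j$ and $\partial H_{j+1-k}$.

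\begin{lemma}\label{l:tight}
The union $U$ of a tight setup satisfies $D(U)\ge nQ(c)$. If no $w_j$ is an interior point of one of the polygons, then
\[
D(U)=nQ(c),\qquad p(U)=2n\sum_{j=1}^k\frac{\sin(\delta_j/2)}{\cos(\gamma_j/2)} .
\]
\end{lemma}
\begin{proof}
For $0<j-l<k$ the vertex $v_j$ lies outside $H_l$, at distance
\begin{equation}\label{e:dist}
g(\theta_j-\theta_l)+\ip{c_j-c_l}{e(\theta_l+\alpha)}>0 .
\end{equation}
So $v_j$ belongs to no polygon but $P_j$. Since $v_j\notin H_{j+1-k}$ and $v_{j+1}\notin H_j$, the path $v_jw_jv_{j+1}$ runs along $\partial H_j$ and $\partial H_{j+1-k}$ in the positive direction. It is the notch from $v_j$ to $v_{j+1}$. Let $\Gamma$ be the closed curve made of these $kn$ notches.

As $|c_j-c_0|<1-r\le r$, the point $c_0$ is interior to every polygon. Thus $U$ is star-shaped about $c_0$, and $\Gamma$ moves counterclockwise around $c_0$, each notch through an angle less than $\pi$. Contracting the centres to $c_0$ shows that $\Gamma$ goes round once. In particular the $v_j$ lie on $\partial U$ in the order of their indices.

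The arc of $\partial U$ between $v_j$ and $v_{j+1}$ contains no further vertex of a polygon, so all its corners are reflex. It begins and ends along the two segments of the notch. It is therefore a convex arc in the triangle $v_jw_jv_{j+1}$. Hence $\Gamma$ encloses no more area than $\partial U$ and is no shorter, and $\Gamma=\partial U$ if all $w_j\in\partial U$. Finally apply Lemma \ref{l:avg} to $\Gamma$, with $o_j=c_j$ and $\lambda_j=0$.
\end{proof}

The next lemma is a polygonal form of the classical Neuberg--Pedoe inequality.

\begin{lemma}\label{l:Q}
If $k\le n/2+1$, then $Q(o)\ge0$ for every $o$.
\end{lemma}
\begin{proof}
We use only that $\gamma_j>0$ and $\sum_{j=1}^k\gamma_j=2\alpha(k-1)\le\pi$. For two points the claim is $\cot\gamma_1+\cot\gamma_2\ge0$. If there are more, let $d,d'$ be consecutive edge vectors with angles $\gamma,\gamma'$. Replace them by the single edge $d+d'$ with angle $\omega=\gamma+\gamma'<\pi$. This lowers $Q$ by
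\[
\frac1{2\sin\omega}\Big(|d|^2\frac{\sin\gamma'}{\sin\gamma}+|d'|^2\frac{\sin\gamma}{\sin\gamma'}
+2(d\times d')\sin\omega-2\ip d{d'}\cos\omega\Big).
\]
The first two terms add up to at least $2|d||d'|$ and the last two to at least $-2|d||d'|$. The claim follows by induction.
\end{proof}

\subsection{A counterexample of $\lfloor n/2\rfloor+2$ regular $n$-gons}
For coprime $k$ and $n$, the \emph{shifted $(k,n)$-setup} of \cite{KV} is obtained as follows. Take $k$ of the $n$-gons, centred at $0$, whose vertices form a regular $kn$-gon. Mark every $n$th of these vertices, so that each polygon has one marked vertex $v$. Then translate each polygon by $\varepsilon v$, where $\varepsilon>0$ is sufficiently small.

\begin{theorem}\label{t:few}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] If $k\ge\lfloor n/2\rfloor+2$, then $\kappa(n,k)>1$.
\item[(ii)] The shifted $(k,n)$-setup is a counterexample if and only if $k>1$ and $k\equiv1\pmod n$.
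\end{enumerate}
\end{theorem}
\begin{proof}
For $k\ge2$ and $1\le q<k$ consider the setup
\begin{equation}\label{e:circle}
\theta_j=2\alpha j/k,\qquad c_j=\varepsilon\, e(-2\pi qj/k).
\end{equation}
All $\gamma_j$ equal $\gamma=2\pi(k-1)/(nk)$. For $\varepsilon=0$ we have $w_j=re(\mu)/\cos\beta$. This point is outside $H_l$ for $j+1-k<l<j$, since then $|\theta_l+\alpha-\mu|<\beta$. So for small $\varepsilon$ the equality in Lemma \ref{l:tight} holds, and it reads
\begin{equation}\label{e:Dcircle}
D(U)=2nk\varepsilon^2\sin^2\frac{\pi q}k\,\Big(\cot\gamma-\cot\frac{\pi q}k\Big).
\end{equation}
This is negative exactly when $qn<2(k-1)$. Taking $q=1$ proves (i).

In a shifted setup with $k>1$ we may number the vertices so that $c_{jn}=\varepsilon e(2\pi j/k)$. This is \eqref{e:circle} with $qn\equiv-1\pmod k$. Under this congruence, $qn<2(k-1)$ is equivalent to $qn=k-1$, which holds exactly when $n$ divides $k-1$.
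\end{proof}

\subsection{Counterexamples with a large ratio}
\begin{theorem}\label{t:large}
For every $n\ge3$,
\[
\kappa(n,\infty)\ge\Big(1-n\sin^4\frac\pi{2n}\Big)^{-1}.
\]
In particular, the supremum of the perimeter-to-area ratio is at least $8/(2\sqrt2-1)>4.375$ for unit squares and at least $64\sqrt3/13>8.52$ for unit triangles.
\end{theorem}

The point is that the shifts need not be small once the directions are dense.

\begin{lemma}\label{l:dense}
Let $0<\eta<1$. Suppose that $\delta_j\le\eta\alpha/5$ for all $j$, and that $|c_j-c_l|\le(1-\eta)g(\theta_j-\theta_l)$ whenever $0<j-l<k$. Then the equalities of Lemma \ref{l:tight} hold.
\end{lemma}
\begin{proof}
By \eqref{e:dist}, both segments of the notch $v_jw_jv_{j+1}$ have length at most $2g(\delta_j)/\sin\gamma_j$. This is at most $2\delta_j$, because $g(\delta_j)\le\delta_j\sin\alpha$ and $\alpha\le\gamma_j\le\pi-\alpha$.

We must show that $w_j\notin H_l$ for $j+1-k<l<j$. The two segments make angles $\sigma=\theta_j-\theta_l$ and $\sigma'=\theta_{l+k}-\theta_{j+1}$ with $\partial H_l$, and $\sigma+\sigma'<2\alpha$. If $\sigma\le\alpha$, then the distance of $v_j$ from $H_l$ is at least
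\[
\eta g(\sigma)\ge\eta\sin\sigma\sin\tfrac\alpha2>2\delta_j\sin\sigma ,
\]
so $w_j\notin H_l$. Otherwise $\sigma'\le\alpha$, and we argue in the same way from $v_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $0\le u\le1$ and $y=|1-2u|$. Since $b\cot b$ decreases on $(0,\pi)$, the quotient $\sin(by)/\sin b$ is nondecreasing in $b$. Hence
\begin{equation}\label{e:sine}
\frac{g(2\alpha u)}{2\sin^2(\alpha/2)}=1-\frac{\sin^2(\alpha y/2)}{\sin^2(\alpha/2)}
\ge1-\frac{\sin^2(\pi y/4)}{\sin^2(\pi/4)}=\sin\pi u .
\end{equation}
Take \eqref{e:circle} with $q=1$ and $\varepsilon=(1-\eta)\sin^2(\alpha/2)$. If $\theta_j-\theta_l=2\alpha u$, then $|c_j-c_l|=2\varepsilon\sin\pi u$, so Lemma \ref{l:dense} applies for large $k$. As $k\to\infty$ we get $rp(U)\to2\pi$, and $D(U)\to-2\pi n\varepsilon^2$ by \eqref{e:Dcircle}. Thus $\kappa(U)\to(1-n\varepsilon^2)^{-1}$. Now let $\eta\to0$.
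\end{proof}

\subsection{No counterexample of 3 squares}\label{s:three}
\begin{theorem}\label{t:three}
We have $\kappa(n,2)=1$ for all $n$, and $\kappa(4,3)=1$. So the smallest counterexamples consist of exactly $3$ triangles and exactly $4$ squares.
\end{theorem}

In this subsection we rescale to inradius $1$, so that $D=2a-p$. For two polygons put $D_{jl}=D(P_j\cup P_l)=-D(P_j\cap P_l)$.

Suppose they are squares, and $P_l$ is a translate of $P_j$ turned counterclockwise by $\phi\in(0,\pi/2)$. The numbers
\[
g_{jl}=\cos\phi+\sin\phi-1,\qquad C_{jl}=\cot\phi+\tan\phi
\]
are symmetric in $j,l$, and $C_{jl}g_{jl}=2/(2+g_{jl})\le1$. The pair is tight exactly when $|c_l-c_j|<g_{jl}$.

Let $|c_l-c_j|\le g_{jl}$. Take a side of $P_j$ with outer normal $\nu$, identify it with $[-1,1]$ in the direction $i\nu$, and write $c_l-c_j=(x+iy)\nu$. Intersecting with the side lines of $P_l$, we find that the part of this side in $P_l$ is the interval
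\begin{equation}\label{e:interval}
\big[-\tan(\tfrac\pi4-\tfrac\phi2)-x\tan\phi+y,\ \ \tan\tfrac\phi2+x\cot\phi+y\big],
\end{equation}
whose length is $C_{jl}(g_{jl}+x)$.

\begin{lemma}\label{l:pair}
For every $n$ we have $D_{jl}\ge0$. For squares with $s=|c_l-c_j|\in[g_{jl},2)$ we have $D_{jl}\ge4s(2-s)/(4-g_{jl}^2)$.
\end{lemma}
\begin{proof}
Regard $a(P_j\cap P_l)$ as a function of $c_l-c_j$. It is invariant under rotation by $2\alpha$, and by the Brunn--Minkowski inequality its square root is concave on its support. So its restriction $f(s)$ to a ray from $0$ is nonincreasing. By \eqref{e:div} with $c^*=c_j$ we have $D_{jl}=-sf'(s)\ge0$.

For squares, \eqref{e:interval} gives $-f'(g_{jl})=2C_{jl}g_{jl}=4/(2+g_{jl})$. As $\sqrt f$ is concave and positive on $[0,2)$,
\[
-f'(s)\ge-f'(g_{jl})\sqrt{f(s)/f(g_{jl})}\ge\frac4{2+g_{jl}}\cdot\frac{2-s}{2-g_{jl}} .\qedhere
\]
\end{proof}

Now fix a setup of three squares and put $t_j=\tan(\delta_j/2)$. Let $Z$ be the $12$-gon circumscribed about the unit disc with the same outer normals as the squares. Then $p(Z)=8(t_1+t_2+t_3)>2\pi$. Since $\delta_1+\delta_2+\delta_3=\pi/2$, the addition formula for the tangent gives
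\begin{equation}\label{e:M}
M:=2-\tfrac14p(Z)=2(t_1t_2+t_2t_3+t_3t_1-t_1t_2t_3),\qquad 0<M<\tfrac7{16}.
\end{equation}
Let $X_j$ be the part of $P_j$ covered by the other two squares.

\begin{lemma}\label{l:M}
$D(X_j)\le M$.
\end{lemma}
\begin{proof}
If the three squares have no common point, then $D(X_j)\le0$ by Lemma \ref{l:pair}. Otherwise $X_j$ is connected. Let $K\subset P_j$ be the smallest convex polygon containing $X_j$ whose normals are among those of $Z$.

Consider the norm whose unit ball is the convex hull of the twelve unit vectors parallel to the sides. In this norm, taking the convex hull does not increase the perimeter of $X_j$. Passing on to $K$ leaves the perimeter unchanged, as the norm is linear between adjacent side directions. On the sides of $X_j$ and $K$ the norm is Euclidean, so $p(K)\le p(X_j)$ and $D(X_j)\le D(K)$.

Let $K_u$ be the inner parallel set of $K$ at distance $u$. Then
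\[
a(K)=a(K_{1/2})+\int_0^{1/2}p(K_u)\,du .
\]
If $K_{1/2}$ is empty, this gives $D(K)\le0$. If not, then $K_u+uZ\subset K$ gives $p(K_u)\le p(K)-up(Z)$, and $K\subset P_j$ gives $a(K_{1/2})\le1$. Hence $D(K)\le M$.
\end{proof}

\begin{lemma}\label{l:linear}
Suppose that $\delta_1\le\pi/6$ and that $P_3$ forms a tight pair with each of $P_1$ and $P_2$. Then $D(X_3)\le\sqrt2|d|+|d|^2$, where $d=c_2-c_1$.
\end{lemma}
\begin{proof}
For $j=1,2$ put $C_j=C_{j3}$ and $s_j=C_j/(C_1+C_2)$, and let $H=C_1s_2=C_2s_1$. We use \eqref{e:div} with $c^*=s_1c_1+s_2c_2$.

As $c_2-c^*=s_1d$, the sides of $P_2$ contribute at most
\[
s_1\sum_\nu\ip d\nu_+\,C_2\big(g_{23}+\ip{c_3-c_2}\nu\big)\le s_1\sqrt2|d|+H\ip d{c_3-c_2},
\]
where $\nu$ runs over the normals of $P_2$. Likewise the sides of $P_1$ contribute at most $s_2\sqrt2|d|-H\ip d{c_3-c_1}$. The sum of these bounds is $\sqrt2|d|-H|d|^2$.

Next take the two sides of $P_3$ with normals $\pm\nu$. Write
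\[
c_j-c_3=(x_j+iy_j)\nu,\qquad d=(d'+id'')\nu,\qquad x=s_1x_1+s_2x_2 .
\]
For $|u|\le1$ let $h(u)$ be the length of the union of the two intervals \eqref{e:interval} with data $(\phi_j,ux_j,uy_j)$, where $\phi_1=\delta_3$ and $\phi_2=\delta_3+\delta_1$. The two sides contribute $-x\big(h(1)-h(-1)\big)$.

The union has equally many left and right endpoints, and at least one of each. So for all but finitely many $u$,
\[
h'(u)=b_1x_1+b_2x_2+\epsilon d'',\qquad 0\le b_j\le C_j,\quad|\epsilon|\le1,
\]
and $b_1+b_2\ge\tan\phi_1+\cot\phi_2=\tan\delta_3+\tan\delta_2\ge2\tan\frac\pi6>1$. Substituting $x_1=x-s_2d'$ and $x_2=x+s_1d'$, we obtain
\begin{align*}
-2xh'(u)&\le b_1(2s_2xd'-x^2)+b_2(-2s_1xd'-x^2)+(2|xd''|-x^2)\\
&\le(C_1s_2^2+C_2s_1^2)\,d'^2+d''^2=Hd'^2+d''^2 .
\end{align*}
So these two sides contribute at most $Hd'^2+d''^2$, and the other two at most $Hd''^2+d'^2$. Adding all contributions proves the lemma.
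\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Lemma \ref{l:pair} settles the case of two polygons. Suppose that three squares have $D(U)<0$. Number them so that $\delta_1$ is the smallest gap; then $\delta_1\le\pi/6$. For $\{j,l,m\}=\{1,2,3\}$ we have $D(U)=D_{jl}-D(X_m)$, so
\begin{equation}\label{e:chain}
0\le D_{jl}<D(X_m)\le M<\tfrac7{16}.
\end{equation}
By Lemma \ref{l:pair}, the centres of a pair that is not tight are at distance less than $1/4$ or more than $7/4$. Those of a tight pair are at distance less than $1/2$.

Suppose that some distance exceeds $7/4$. By the triangle inequality, some centre $c_m$ is then that far from both others. Each of the other squares lies in a half-plane at distance $7/4-\sqrt2>1/3$ from $c_m$. A central strip of width $2/3$ meets the incircle of $P_m$ in area more than $1$, so such a half-plane meets $P_m$ in area less than $3/2$. Thus $a(X_m)<\pi$, and the isoperimetric inequality gives $D(X_m)\le0$, contrary to \eqref{e:chain}.

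So if $P_j,P_{j+1}$ is not a tight pair, its centres are at distance $s\in[g_{j,j+1},1/4)$. By Lemma \ref{l:pair},
\[
D_{j,j+1}\ge\frac{4g_{j,j+1}}{2+g_{j,j+1}}=4t_j\tan\Big(\frac\pi4-\frac{\delta_j}2\Big)\ge4t_j(t_{j-1}+t_{j+1}).
\]
For $j=2,3$ this exceeds $M$, by \eqref{e:M} and $t_1\le t_2,t_3$. Hence both pairs containing $P_3$ are tight. The pair $P_1,P_2$ is then not tight, by Lemmas \ref{l:tight} and \ref{l:Q}. With $s=|c_2-c_1|<1/4$, Lemmas \ref{l:linear} and \ref{l:pair} give
\[
D(X_3)\le\sqrt2s+s^2\le s(2-s)\le D_{12},
\]
which contradicts \eqref{e:chain}.
\end{proof}

\subsection{Polygons with many sides}
\begin{theorem}\label{t:least}
For all sufficiently large $n$, the least number of regular $n$-gons in a counterexample is $\lfloor n/2\rfloor+2$.
\end{theorem}

Call a closed curve $z\colon\R/\Z\to\C$ \emph{admissible} if $|z(s+u)-z(s)|\le u(1-u)$ for all $s$ and all $u\in[0,1]$. Let $L(z)$ be its length and $A(z)=\frac12\oint z\times dz$ its signed area. For $0<\tau\le\infty$ put
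\[
\Lambda(\tau)=\pi^2\sup_{z\text{ admissible}}\Big(4\pi A(z)-\frac{L(z)^2}{2\tau}\Big).
\]

\begin{theorem}\label{t:asymp}
Let $n\to\infty$ and $k/n\to\tau\in(0,\infty]$, where $k=\infty$ is allowed. Then
\[
\kappa(n,k)=1+\big(\Lambda(\tau)+o(1)\big)n^{-3}.
\]
Moreover, $\Lambda(\tau)=\frac{\pi^4}{16}\big(1-\frac1{2\tau}\big)_+$ for $\tau\le4$, and
\[
6.08<\frac{\pi^4}{16}\le\Lambda(\infty)\le\frac{\pi^4}{16}+\pi^2\Big(1-\frac\pi4\Big)^2<6.55 .
\]
\end{theorem}

Both theorems rest on two lemmas. From now on $n$ is large and the constants in $O(\cdot)$ are absolute; in particular they do not depend on $k$. Call a counterexample \emph{reduced} if every nonempty proper subfamily has a strictly smaller ratio. Every counterexample contains a reduced one whose ratio is at least as large.

The proof of the first lemma combines the chord integral of Gyenes \cite{thesis,gyenes} with an idea from \cite{bounded}, where the isoperimetric inequality is applied to overlaps in a minimal counterexample.

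\begin{lemma}\label{l:local}
The set of centres of a reduced counterexample has diameter $\Delta=O(\alpha^2)$.
\end{lemma}
\begin{proof}
It suffices to prove this along an arbitrary sequence of reduced counterexamples $U$ with $n\to\infty$. For $x\in\partial U$ not a corner, let $\ell(x,\phi)$ be the length of the longest segment in $U$ that starts at $x$ and makes the angle $\phi$ with the inner normal. By Fubini's theorem
\[
\int_{\partial U}\int_{-\pi/2}^{\pi/2}\ell(x,\phi)\cos\phi\,d\phi\,ds=2\pi a(U).
\]
Choose $x$ for which the inner integral is at most $2\pi a(U)/p(U)\le\pi/\kappa(U)<\pi$. Move $U$ so that $x$ and its normal do not depend on $n$. The polygon on whose side $x$ lies, with centre $c$, then converges to a unit disc $B$. So $\liminf\ell(x,\phi)\ge2\cos\phi$. Since $\int_{-\pi/2}^{\pi/2}2\cos^2\phi\,d\phi=\pi$, Fatou's lemma shows that $\kappa(U)\to1$. It also shows that $\liminf\ell(x,\phi)=2\cos\phi$ almost everywhere along every subsequence.

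Suppose that, along a subsequence, some of the polygons converged to a unit disc whose centre is at a distance in $(0,2)$ from that of $B$. The interior of this disc would contain an arc of $\partial B$, giving $\liminf\ell(x,\phi)>2\cos\phi$ on an interval. This is impossible. So every centre is either within $o(1)$ of $c$ or at distance at least $2-o(1)$ from it.

Let $U_1$ and $U_2$ be the unions of these two groups of polygons, and suppose $U_2\ne\emptyset$. The functional $rp-2\kappa(U)a$ vanishes on $U$ and is negative on $U_1$ and $U_2$. So it is negative on $U_1\cap U_2$. But this set lies in an annulus of area $o(1)$, which contradicts the isoperimetric inequality. Hence $\Delta=o(1)$.

Now take $c=0$ and use polar coordinates. On $\partial U$ we have $\nu\,ds=(e(\theta)+o(1))\,d\theta$ uniformly. The radial function of $P_j$ is $1+\ip{c_j}{e(\theta)}+O(\alpha^2+\Delta^2)$, and that of $U$ is the largest of these. So \eqref{e:div} gives
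\[
0>D(U)\ge\int_0^{2\pi}\max_j\ip{c_j}{e(\theta)}\,d\theta-O(\alpha^2)-o(\Delta).
\]
The integral is the perimeter of the convex hull of the centres, which is at least $2\Delta$. The lemma follows.
\end{proof}

Such a setup need not be tight, and many of its vertices may be covered. We recover the inequality of Lemma \ref{l:tight} by replacing the centres with points determined by the union.

\begin{lemma}\label{l:key}
Consider a setup with union $U$ and $c_j=O(\alpha^2)$ for all $j$. There are $k$-periodic sequences of points $o_j=O(\alpha^2)$ and numbers $m_j\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $|o_{j+1}-o_j|+|m_{j+1}-m_j|=O(\alpha\delta_j)$.
\item[(b)] If $0<l-j<k$ and $\alpha\le\eta\le1$, then
\[
|o_l-o_j|\le g(\theta_l-\theta_j)+O\big(\eta\alpha^2+(m_j+m_l)/\eta\big).
\]
\item[(c)] $D(U)/n\ge Q(o)+\frac14\sum_{j=1}^kE_j$, where $E_j=\delta_j(m_j+m_{j+1})$.
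\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a parametrisation of $\partial U$.} For $|o|\le\alpha$ let $\rho_j(o,\theta)$ be the distance from $o$ to $\partial P_j$ in the direction $e(\theta)$. It equals $(r+\ip{c_j-o}\nu)/\ip{e(\theta)}\nu$, where $\nu=e(\theta)+O(\alpha)$ is the normal of the side that is hit. Differentiating, we see that
\[
f_j(o,\theta)=\rho_j(o,\theta)-1+\ip o{e(\theta)}
\]
is $O(\alpha)$-Lipschitz in $(o,\theta)$. It is $O(\alpha^2)$ at $o=0$, and hence everywhere. The same holds for $f=\max_jf_j$.

Thus $o\mapsto2\E\big(f(o,\theta)e(\theta)\big)$ maps the disc $|o|\le\alpha$ into itself and is $O(\alpha)$-Lipschitz in $(o,\theta)$. Its unique fixed point $o(\theta)$ is $2\alpha$-periodic in $\theta$. Put
\[
\lambda(\theta)=\max_j\rho_j(o(\theta),\theta)-1,\qquad m(\theta)=\E\lambda(\theta).
\]
The functions $o,\lambda,m$ are $O(\alpha^2)$ and $O(\alpha)$-Lipschitz. The fixed point equation says that $\E\lambda(\theta)e(\theta)=0$. The curve
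\[
x(\theta)=o(\theta)+(1+\lambda(\theta))e(\theta)
\]
lies on $\partial U$ and satisfies $x=e(\theta)+O(\alpha^2)$ and $x'=ie(\theta)+O(\alpha)$. So it traverses the boundary of the star-shaped set $U$ once, counterclockwise. Let $o_j,\lambda_j,m_j,x_j$ be the values at $\theta_j$. Then \eqref{e:points} and (a) hold.

\emph{Step 2: the polygons lie in $U$.} Let $0\le l-j<k$ and $b=c_l-o_j$. We have $\rho_l(c_l,\theta_j)=r/(r+g(\theta_l-\theta_j))$, so the Lipschitz bound for $f_l$ gives
\begin{equation}\label{e:lambda}
\lambda_j\ge-g(\theta_l-\theta_j)/r+\ip b{e(\theta_j)}-O(\alpha)|b| .
\end{equation}
Adding a multiple of $k$ to both $j$ and $l$ changes neither $b$ nor $\theta_l-\theta_j$.

First let $l=j$. Multiply \eqref{e:lambda} by $|b|+\ip b{e(\theta_j)}\ge0$ and average. This gives $|b|m_j\ge(\frac12-O(\alpha))|b|^2$. Also $\lambda_j\ge-2|b|$, which covers the case $b=0$. Therefore
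\begin{equation}\label{e:m}
|c_j-o_j|\le3m_j,\qquad \E|\lambda_j|\le13m_j .
\end{equation}
Now let $l>j$. At least $\eta n/(2\pi)$ of the $n$ directions $e(\theta_{j+hk})$ are within the angle $\eta$ of $b$. By \eqref{e:m}, one of them has $\lambda_{j+hk}=O(m_j/\eta)$. Since $b=O(\alpha^2)$, inequality \eqref{e:lambda} for this direction gives
\[
|b|\le g(\theta_l-\theta_j)+O(\eta\alpha^2+m_j/\eta).
\]
Together with $|c_l-o_l|\le3m_l$ this proves (b).

\emph{Step 3: the normals of an arc.} Fix $j$ and use the abbreviations of Lemma \ref{l:avg}. Let $\theta_j<\theta<\theta_{j+1}$, and let $x(\theta)$ lie on the side $v_lv_{l+k}$. Its normal has direction $\phi=\theta_l+\alpha$, and we choose $l$ modulo $kn$ so that $\phi=\theta+O(\alpha)$. If $j+1-k\le l\le j$, then $|\phi-\mu|\le\beta$.

Suppose instead that $h:=l+k\le j$. The side ends at $v_h$, so $e(\theta_h)\times(x(\theta)-c_h)\le0$. By \eqref{e:m} and the Lipschitz bounds for $o$ and $m$,
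\[
(1+\lambda(\theta))\sin(\theta-\theta_h)\le|c_h-o(\theta)|\le3m_j+O(\alpha)(\theta-\theta_h).
\]
Hence $\theta-\theta_h\le4m_j$. So such $\theta$ form a set of measure at most $\min(\delta,4m_j)$, and on this set $|\phi-\mu|-\beta=\theta_{j+1}-\theta_h\le\delta+4m_j$. The case $l\ge j+1$ is symmetric, with $m_{j+1}$ in place of $m_j$. Altogether
\begin{equation}\label{e:excess}
\int_{\theta_j}^{\theta_{j+1}}\big(|\phi-\mu|-\beta\big)_+\,d\theta\le8E_j .
\end{equation}

\emph{Step 4: comparison with a notch.} Write the arc from $x_j$ to $x_{j+1}$ as
\[
x_j+\big(y(\xi)+i\xi\big)e(\mu),\qquad 0\le\xi\le X .
\]
Here $d\xi/d\theta=1+O(\alpha)$, $X=O(\alpha)$, $y(X)=Y$ and $|y'|=\tan|\phi-\mu|=O(\alpha)$. Define $\tilde y$ by $\tilde y(0)=0$ and by truncating $y'$ to $[-t,t]$, and let $\tilde Y=\tilde y(X)$. By \eqref{e:excess}, $\int|y'-\tilde y'|\,d\xi=O(E_j)$. So $y-\tilde y=O(E_j)$, and the length of the arc is at most $X/\cos\beta+O(\alpha E_j)$.

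The graph of $\tilde y$ lies above the notch with the same endpoints. Thus along the arc
\begin{align*}
\int z\times dz&=x_j\times x_{j+1}+2\int_0^Xy\,d\xi-XY\\
&\ge x_j\times x_{j+1}-\tfrac12\big(tX^2-\tilde Y^2/t\big)-O(\alpha E_j).
\end{align*}
The arc therefore contributes at least $T+\tilde Y^2/(2t)-O(\alpha E_j)$ to $D(U)$.

With $Y_0=\ip d{e(\mu)}$, Lemma \ref{l:avg} gives
\[
\E\tilde Y^2\ge2\E(\tilde YY_0)-\E Y_0^2\ge\tfrac12|d|^2-O(E_j|d|).
\]
By periodicity $|d|=|o(\theta_{j+k})-o(\theta_{j+1})|=O(\alpha\gamma_j)=O(\alpha t)$. So the average contribution of the $n$ arcs with indices $j,j+k,\dots$ is at least
\[
\E T+|d|^2/(4t)-O(\alpha E_j).
\]
In the formula of Lemma \ref{l:avg}, the term with $\lambda^+$ is at least $(\frac12-O(\alpha^2))E_j$. The term with $\lambda^-$ is $O(\alpha^2E_j)$, by \eqref{e:m} and $\lambda=O(\alpha^2)$. Summing over $j=1,\dots,k$ proves (c).
\end{proof}

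\begin{proof}[Proof of Theorem \ref{t:least}]
A counterexample of at most $n/2+1$ polygons would contain a reduced one. After a translation, Lemmas \ref{l:local}, \ref{l:key}(c) and \ref{l:Q} give $D\ge0$ for the latter, a contradiction. Theorem \ref{t:few} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asymp}]
All unions below have $a(U)\to\pi$, so that
\[
\kappa(U)-1=-D(U)/(2\pi+o(1)).
\]

\emph{Upper bound.} As $\Lambda(\tau)\ge0$, it suffices to consider a sequence of reduced counterexamples with at most $k$ polygons. Apply Lemmas \ref{l:local} and \ref{l:key}, and put $d_j=o_{j+1}-o_j$. All sums are over one period.

By (a), $\sum o_j\times o_{j+1}=\sum o_j\times d_j=O(\alpha^4)$. Since $D(U)<0$ and $\cot\gamma_j\ge\cot2\alpha$, part (c) gives
\[
\sum|d_j|^2=O(\alpha^5),\qquad \sum E_j=O(\alpha^4).
\]
The piecewise linear function with value $m_j$ at $\theta_j$ is nonnegative and $O(\alpha)$-Lipschitz, and its integral over a period is $\frac12\sum E_j$. Hence $\max m_j=O(\alpha^{5/2})$. Now (b) with $\eta=\alpha^{1/4}$ gives $|o_l-o_j|\le g(\theta_l-\theta_j)+o(\alpha^2)$ uniformly.

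Let $z_n$ be the piecewise linear closed curve with nodes $z_n(\theta_j/2\alpha)=\overline{o_j}/(2\alpha^2)$. Since $g(2\alpha u)\le2\alpha^2u(1-u)$, we have
\[
|z_n(s+u)-z_n(s)|\le u(1-u)+o(1)
\]
when $s$ and $s+u$ are nodes. This extends to all $s$ and $u$. Indeed, we may assume $u\le\frac12$. The edges of $z_n$ have length $o(1)$, so we may replace $s$ and $s+u$ by the first and last nodes between them. If there are no such nodes, the left side is $o(1)$.

The curves $z_n$ are uniformly bounded and uniformly Lipschitz. So every subsequence has a further subsequence converging uniformly to an admissible curve $z$, with weakly convergent derivatives. Along it $A(z_n)\to A(z)$ and $\liminf L(z_n)\ge L(z)$. By (c) and the Cauchy--Schwarz inequality,
\[
-D(U)\le4n\alpha^4\Big(2A(z_n)-\frac{\cot2\alpha}{2k}L(z_n)^2\Big).
\]
As $(\cot2\alpha)/k\to1/(2\pi\tau)$, we obtain $\limsup n^3(\kappa(U)-1)\le\Lambda(\tau)$.

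\emph{Lower bound.} We may assume that $k$ is finite. Fix an admissible $z$ and $0<\eta<1$, and let $N=\lceil10/\eta\rceil$. Choose parameters $s_j$ consisting of $N$ equally spaced points of $\R/\Z$ and at most $k-N$ points that divide $z$ into arcs of length at most $L(z)/(k-N)$. Put
\[
\theta_j=2\alpha s_j,\qquad c_j=2(1-\eta)\sin^2\!\alpha\;\overline{z(s_j)} .
\]
By concavity of the sine, $g(2\alpha u)\ge2u(1-u)\sin^2\alpha$. So Lemma \ref{l:dense} applies. Using $\cot\gamma_j\le1/((2-\eta)\alpha)$, we get
\[
-D(U)=-nQ(c)\ge4n(1-\eta)^2\sin^4\!\alpha\,\Big(2A(z)-\frac{L(z)^2}{2(2-\eta)\alpha(k-N)}-o(1)\Big).
\]
Let $n\to\infty$, then $\eta\to0$, and take the supremum over $z$. This gives $\liminf n^3(\kappa(n,k)-1)\ge\Lambda(\tau)$.

\emph{The value of $\Lambda$.} Put $L_0=\pi/4$. Constant curves are admissible. So is the circle $e(2\pi s)/8$ of length $L_0$, by \eqref{e:sine} with $\alpha\to0$. Hence $\Lambda(\tau)\ge\pi^2L_0^2(1-\frac1{2\tau})_+$.

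Conversely, an admissible curve has length $L\le1$ and diameter at most $1/4$. Take an inscribed polygon, and for $h\ge1$ let $A_h$ be the area of the set where its winding number is at least $h$. Its signed area is at most $\sum A_h$. The perimeters of these sets add up to at most $L$, so $\sum\sqrt{4\pi A_h}\le L$ by the isoperimetric inequality. By the isodiametric inequality each $\sqrt{4\pi A_h}$ is at most $L_0$. Maximising the sum of squares and refining the polygon, we find
\[
4\pi A(z)\le\begin{cases}L^2,&L\le L_0,\\ L_0^2+(L-L_0)^2,&L_0\le L\le1.\end{cases}
\]
Both bounds are at most $L^2$, so $\Lambda(\tau)=0$ for $\tau\le\frac12$. For $\tau\ge\frac12$, the right side minus $L^2/(2\tau)$ is nondecreasing on $[0,L_0]$ and convex on $[L_0,1]$. Its maximum is therefore at $L_0$ or at $1$. It is at $L_0$ whenever $2\tau\le(4+\pi)/(4-\pi)$, which includes $\tau\le4$. For $\tau=\infty$, the value at $L=1$ gives the stated bound.
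\end{proof}

\section{Open problems}
Theorems \ref{t:three} and \ref{t:least} leave the size of the smallest counterexample undecided for finitely many $n$. The first open case is that of three pentagons. By Lemmas \ref{l:tight} and \ref{l:Q}, no tight setup can violate the following statement.

\begin{conjecture}
For every $n\ge3$ we have $\kappa(n,k)=1$ whenever $k\le n/2+1$.
\end{conjecture}

The circle is optimal in the definition of $\Lambda(\tau)$ for $\frac12\le\tau\le4$. For large $\tau$ our estimate leaves room for curves with inner loops.

\begin{question}
What is the exact value of $\Lambda(\infty)$?
\end{question}

Finally, Theorem \ref{t:large} and the bound of Gyenes place the optimal ratio for unit squares between $4.375$ and $5.551$. Our upper bound for large $n$ relies on the fact that all centres of a reduced counterexample are close together.

\begin{question}
Is the optimal ratio for unit squares approached by families with a common point?
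\end{question}

\end{document}
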